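\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Three toroidal Dehn surgeries from one knot in a cable space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito proved that infinitely many hyperbolic knots of tunnel number one have toroidal Dehn surgeries along three consecutive integers. We give a short proof which needs no pictures. The knots are images of a single curve in a cable space, and the three tori come from three identities between vectors in $\mathbb{Z}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, with tubular neighborhood $N(K)$ and exterior $E(K)$. We write $K(r)$ for the result of Dehn surgery on $K$ along a slope $r\in\mathbb{Q}\cup\{1/0\}$. Integral slopes are the same as framings, and two of them are consecutive when the framings differ by one full twist. The minimal intersection number of two slopes on a torus is denoted by $\Delta$. A surgery is \textit{toroidal} if the resulting manifold contains an incompressible torus. A non-trivial knot $K$ has \textit{tunnel number one} if the exterior of $K\cup\tau$ is a handlebody for some arc $\tau$ meeting $K$ only in its endpoints.

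Eudave-Mu\~noz \cite{EM} conjectured that three is an upper bound for the number of toroidal surgeries on a hyperbolic knot, and Gordon and Wu \cite{GW} proved the bound four. The figure-eight knot and the $(-2,3,7)$-pretzel knot each have three. Teragaito \cite{Te} found the first infinite family with three, and our aim is a simpler proof of his result.

\begin{theorem}[Teragaito]\label{thm:main}
For infinitely many hyperbolic knots $K\subset S^3$ of tunnel number one, there is an integer $m$ such that $K(m-1)$, $K(m)$ and $K(m+1)$ all contain incompressible tori.
\end{theorem}

The only earlier proof we know is that of \cite{Te}. It starts from a diagram of a tangle, and treats each of three fillings by its own pictorial isotopy. Hyperbolicity is deduced from the minimal intersection number of a torus with the surgery core, the classification of satellite knots of tunnel number one, and Scharlemann's theorem on surgery in solid tori. A further sequence of pictures turns the knots into positive braids, whose genera distinguish them.

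We keep Teragaito's use of the Montesinos trick \cite{Mo}, but apply it to the link formed by the core of a solid torus and a $(5,2)$-curve. One argument then gives all three tori, starting from the identities
\[
(5,2)+(1,0)=2(3,1),\quad (5,2)-(1,0)=2(2,1),\quad (5,2)+(1,1)=3(2,1).
\]
The double branched cover is a cable space, that is, a Seifert fibered manifold over the annulus with one exceptional fiber. The tunnel number can be read off from this fibration. Hyperbolicity has to be checked for just one manifold, by an elementary argument with annuli. Thurston's Dehn surgery theorem then shows both that the knots are hyperbolic and that there are infinitely many. Apart from Thurston's theorems, we use only textbook $3$-manifold topology.

Several ingredients have precedents. Baker, Hoffman and Licata \cite{BHL} obtain knots with lens space surgeries by filling a cable space which contains a knot on a fiber surface. Twisting along Seifert fibers is a basic tool of Deruelle, Miyazaki and Motegi \cite{DMM}. Lemma \ref{lem:hyp} is an instance of a familiar principle about curves whose images under a monodromy fill the fiber (compare \cite{Fa,BGZ}), and we prove it directly. Our model was found by comparing the Seifert pieces in \cite{Te} with fillings of the five-chain link \cite{MPR}. We expect our knots to be essentially Teragaito's, but neither prove nor use this. His paper also contains explicit information beyond Theorem \ref{thm:main}, such as the slopes and the genera, which we do not recover.

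\section{Construction}

Let $U=\{(t,z)\in\mathbb{C}^2 : |t|=1,\ |z|\le 2\}$, and let $L\subset U$ be the link $z(z^5-t^2)=0$. It consists of the core of $U$ and a torus knot on $|z|=1$, and the arc $\kappa=\{1\}\times[0,1]$ joins the two components. The manifold
\[
M=\{(t,z,y)\in U\times\mathbb{C} : y^2=z(z^5-t^2)\}
\]
is a double cover of $U$ branched along $L$. Let $K\subset M$ be the knot which covers $\kappa$, and put $X=M-\Int N(K)$.

The unit circle acts on $M$ by
\[
\lambda\cdot(t,z,y)=(\lambda^5t,\lambda^2z,\lambda^6y).
\]
Hence $t\colon M\to S^1$ is a bundle projection, with fiber $F=\{t=1\}$ and monodromy $\rho(z,y)=(\zeta^2z,\zeta y)$, where $\zeta=e^{2\pi i/5}$. Being the double cover of a disk branched at six points, $F$ has genus two and two boundary circles. The knot $K$ lies on $F$ and passes through $o=(0,0)$, the only fixed point of $\rho$. Near $o$, the function $y$ is a coordinate on $F$ in which $K$ is the imaginary axis. The curve $\rho^k(K)$ covers the segment $[0,\zeta^{2k}]$, so
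\begin{equation}\label{eq:once}
\text{for $1\le k\le 4$, the curves $K$ and $\rho^k(K)$ meet only at $o$, transversely.}
\end{equation}

\begin{lemma}\label{lem:cable}
$M$ is a cable space. It is equivariantly homeomorphic to the exterior of two regular orbits of the action $\lambda\cdot(a,b)=(\lambda^5a,\lambda b)$ on $S^3\subset\mathbb{C}^2$.
\end{lemma}

\begin{proof}
The action on $M$ is free except on the orbit $z=y=0$. Since $\rho$ has odd order, it preserves both circles of $\partial F$. Thus the orbit space $F/\rho$ has two boundary circles. It is an annulus by the Riemann--Hurwitz formula $-4=5\chi(F/\rho)-4$.

Let $V$ be a thin tube $|y|\le\delta$ about the exceptional orbit. In the coordinates $(t,y/t)$ on $V$, the element $\lambda$ acts by $(\lambda^5,\lambda)$. So $V$ can be identified equivariantly with a tube about $b=0$, the only exceptional orbit in $S^3$. The rest of $S^3$ is a solid torus $V'=D^2\times S^1$ whose orbits are the circles $\{*\}\times S^1$. The rest of $M$ is a principal circle bundle over a pair of pants, and any trivialization of it over one boundary circle extends. Hence the identification extends to the required embedding of $M$.
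\end{proof}

From now on we regard $M$ as a subset of $S^3$. Each of its two boundary tori projects homeomorphically onto $\partial U$. On the $i$-th one, let $\mu_i$ be the meridian of the removed solid torus, and let $f$ be the slope of the orbits. Choose an annulus in $M-V$ which is a union of orbits and joins the two tori. The Dehn twist $\varphi\colon M\to M$ along this annulus preserves every orbit and is the identity on $V$. For $n\ge1$, define
\[
K_n=\varphi^n(K)\subset S^3 .
\]
The map $\varphi^{-n}$ identifies $E(K_n)$ with the Dehn filling of $X$ along the two slopes
\begin{equation}\label{eq:slopes}
\varphi^{-n}(\mu_i)=\mu_i\pm nf\qquad(i=1,2).
\end{equation}

Next we attach three bands to $L$ along $\kappa$. Let $T$ be the torus with coordinates $(\arg t,\arg z)$. The complement of the core in $U$ is $T\times(0,2]$, with height $|z|$. A primitive vector of $\mathbb{Z}^2$ will also denote the straight closed curve through $0\in T$ in that direction. Thus the outer component of $L$ is the curve $v=(5,2)$ at height $1$. Its angle with the first axis is $\alpha=\arctan(2/5)$.

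Push the inner component along $\kappa$ to the circle $z=1/2$, which is the curve $(1,0)$ at height $1/2$. This shortens $\kappa$ to the vertical arc $\{0\}\times[1/2,1]$ in $T\times(0,2]$. We call this the \textit{first position}. A band with core $\kappa$ is determined up to isotopy by the angle through which its horizontal cross-sections turn as we go up $\kappa$. For $j=-1,0,1$, let $b_j$ be the band for which this angle is $\alpha+j\pi$. Let $L_j$ be the result of band surgery on $L$ along $b_j$.

The inner component can be moved further, through the circles
\[
z=(1-s+st)/2\qquad(0\le s\le1),
\]
to the curve $(1,1)$ at height $1/2$. We call this the \textit{second position}. These circles lie in $|z|\le1/2$ and meet the disk $t=1$ only at the lower end of $\kappa$, where their direction is $(1,s)$. So the isotopy fixes $\kappa$ and the outer component, and it rotates the lower end of each band through $\pi/4$. In the second position, therefore, $b_j$ turns through $\alpha+j\pi-\pi/4$.

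\begin{lemma}\label{lem:braid}
Each $L_j$ is a closed $2$-braid or $3$-braid in a solid torus $W\subset\Int U$ with the following property. The manifold $C=U-\Int W$ is a cable space whose Seifert fibers on $\partial U$ have a slope $w$ with $\Delta(v,w)=1$.
\end{lemma}

\begin{proof}
Put $L$ in the position given by the table, and orient its inner component by the vector $u$.
\[
\begin{array}{r|c|c|c|c|c}
j&\text{position}&\text{turning of }b_j&u&w&d\\ \hline
-1&\text{first}&\alpha-\pi&(1,0)&(3,1)&2\\
0&\text{first}&\alpha&(-1,0)&(2,1)&2\\
1&\text{second}&\alpha+3\pi/4&(1,1)&(2,1)&3
\end{array}
\]
In every row,
\[
u+v=dw,\qquad |\det(u,w)|=|\det(v,w)|=1,
\]
and the turning of $b_j$ is the angle in $(-\pi,\pi)$ from $-u$ to $v$. Hence, for a small $\varepsilon>0$, we may take $b_j$ to be the union of the short horizontal segments with endpoints
\[
\pm\varepsilon\bigl((h-1)u+hv\bigr)\quad\text{at height }(1+h)/2\qquad(0\le h\le1).
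\]
The projection of $L_j$ to $T$ is then obtained from $u\cup v$ by smoothing the crossing at $0$. Two short edges through $0$ are replaced by an edge from $-\varepsilon u$ to $\varepsilon v$ and an edge from $-\varepsilon v$ to $\varepsilon u$. Both new edges have direction $u+v=dw$.

By the determinant condition, the curve $w$ meets $u\cup v$ only at $0$. The new edges are parallel to $w$ and do not lie on it. So the projection of $L_j$ misses $w$. Let $A$ be the annulus obtained from $T$ by deleting a thin open strip of constant width about $w$, and put $W=A\times[1/4,3/2]$. This solid torus contains $L_j$. Writing $w=(q,1)$, we see that $C$ is invariant under the circle action $(t,z)\mapsto(\lambda^qt,\lambda z)$. The orbits make $C$ a cable space, in which the core of $U$ is an exceptional fiber of order $q\in\{2,3\}$.

Finally, $u$ and $w$ form a basis of $\mathbb{Z}^2$, so there is an integral linear form $\ell$ with $\ell(u)=\ell(w)=1$. It induces a map $T\to S^1$, and hence a fibration of $W$ by meridian disks. Since $\ell(v)=d-1$ and $\ell(u+v)=d$, the form $\ell$ is positive on every edge of $L_j$. Thus $L_j$ is a closed braid in $W$, with $\ell(u+v)=d$ strands.
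\end{proof}

\section{Properties of $K_n$}

We recall the Montesinos trick \cite{Mo}. A band $b$ with core $\kappa$ lifts to an annulus in $M$ with core $K$, and so frames $K$. Surgery with this framing gives a double cover of $U$ branched along the banded link, and this cover agrees with $M\to U$ away from $b$. A half twist of $b$ lifts to a full twist of the annulus.

\begin{lemma}\label{lem:tor}
For all large $n$, the knot $K_n$ has toroidal surgeries along three consecutive integers.
\end{lemma}

\begin{proof}
The bands $b_{-1},b_0,b_1$ give three consecutive framings of $K$, and $\varphi^n$ takes them to three consecutive integral slopes of $K_n$. Let $M_j$ be the result of surgery on $K\subset M$ with the framing given by $b_j$. The corresponding surgery on $K_n$ is the filling of $M_j$ along the slopes \eqref{eq:slopes}.

As $M_j$ is a double cover of $U$ branched along $L_j$, Lemma \ref{lem:braid} splits it into the preimages $\widetilde W$ of $W$ and $\widetilde C$ of $C$. The manifold $\widetilde W$ is a surface bundle over the circle. Its fiber is the double cover of a disk branched at two or three points, which is an annulus or a once-punctured torus. Hence $\partial\widetilde W$ is incompressible in $\widetilde W$.

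The manifold $\widetilde C$ is an unbranched double cover of $C$, so it is Seifert fibered. On each torus of $\partial M_j=\partial M$, its fiber slope $\widetilde w$ is the lift of $w$, while $f$ is the lift of $v$. Therefore $\Delta(f,\widetilde w)=1$, and for large $n$,
\[
\Delta(\mu_i\pm nf,\widetilde w)\ge n-\Delta(\mu_i,\widetilde w)\ge2 .
\]
So the Seifert fibration extends over both filling solid tori, and their cores are exceptional fibers. If $\widetilde C$ is connected, it receives both of them. Otherwise it consists of two copies of $C$, each of which has one exceptional fiber and receives another. In either case, every component of the filled $\widetilde C$ is Seifert fibered with non-empty boundary and at least two exceptional fibers. Such a manifold is not a solid torus, and so has incompressible boundary.

Thus $\partial\widetilde W$ is incompressible on both sides, and hence in the closed manifold.
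\end{proof}

\begin{lemma}\label{lem:tunnel}
For all large $n$, the tunnel number of $K_n$ is one.
\end{lemma}

\begin{proof}
Consider the splitting $S^3=V\cup V'$ from the proof of Lemma \ref{lem:cable}. The arc $K_n\cap V=K\cap V$ is a diameter of the meridian disk $F\cap V$. By \eqref{eq:once}, $K$ meets each orbit at most once, and the same holds for $K_n$ because $\varphi$ preserves orbits. So the arc $K_n\cap V'$ projects injectively to the first factor of $V'=D^2\times S^1$. It therefore lies in the graph of a map $D^2\to S^1$, which is a meridian disk of $V'$. In particular it is boundary-parallel, and the exterior of $V\cup N(K_n)$ is a genus two handlebody.

Now $V\cup N(K_n)$ is a regular neighborhood of the union of $K_n$ and the core of $V$, and these two circles meet in one point. Sliding one end of the core slightly along $K_n$ gives the required arc $\tau$. The knot $K_n$ is non-trivial by Lemma \ref{lem:tor}.
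\end{proof}

\section{Hyperbolicity of $K_n$}

We use two theorems of Thurston \cite{Th1,Th2}. Let $Y$ be a compact orientable $3$-manifold whose boundary is a non-empty union of tori.
\begin{enumerate}
\item If $Y$ is irreducible and not Seifert fibered, and every incompressible torus in $Y$ is boundary-parallel, then $Y$ is \textit{hyperbolic}: its interior has a complete hyperbolic metric of finite volume.
\item Let $Y$ be hyperbolic. On each of some boundary tori, choose a sequence of pairwise distinct slopes. Then the $n$-th filling is hyperbolic for large $n$, and the cores of the filling solid tori are geodesics whose lengths tend to $0$.
\end{enumerate}

\begin{lemma}\label{lem:hyp}
$X$ is hyperbolic.
\end{lemma}

\begin{proof}
The surface bundle $M$ is irreducible, and $\pi_1(F)$ injects into $\pi_1(M)$. By \eqref{eq:once}, $K$ is essential in $F$. So $K$ lies in no ball, $X$ is irreducible, and $F-K$ is incompressible in $M-K$.

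A parallel copy of $F$ is an essential surface of genus two in $X$ which misses $\partial N(K)$. In a Seifert fibered manifold, an essential surface is isotopic either to a vertical annulus or torus, or to a horizontal surface, which meets every boundary component \cite[Chapter VI]{Ja}. So $X$ is not Seifert fibered.

Let $Q$ be an incompressible torus in $X$. Isotope it in $M-K$ to meet $F$ transversely in as few circles as possible. These circles are essential in both $Q$ and $F$. There is at least one, because $M$ cut along $F$ is the handlebody $F\times[0,1]$. They divide $Q$ into incompressible annuli in $F\times[0,1]$. Call such an annulus \textit{spanning} if it joins the two ends of the product.

Suppose first that some annulus is not spanning. An incompressible surface in $F\times[0,1]$ with boundary in one end is parallel into that end \cite[\S3]{Wa}. So our annulus is parallel to an annulus in $F$, and the latter contains $K$ by minimality. Its boundary circles are thus parallel to $K$. The next annulus of $Q$ cannot be spanning, for then its other boundary circle would be homotopic in $F$ to $\rho^{\pm1}(K)$ and disjoint from $K$, contrary to \eqref{eq:once}. Going around $Q$, we find that each of its annuli is parallel to an annular neighborhood of $K$ in $F$. Hence $Q$ can be isotoped into a tubular neighborhood of $K$, and so is parallel to $\partial N(K)$.

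Suppose now that all the annuli are spanning. The circles of $Q\cap F$ have infinite order in $\pi_1(F)$, and a loop on $Q$ which crosses each of them once has non-zero degree under $t\colon M\to S^1$. Thus $\pi_1(Q)$ injects into $\pi_1(M)$. Every incompressible torus in a cable space is boundary-parallel, so $Q$ cuts off a collar of a component of $\partial M$. If this collar contained $K$, then $K$ would be homotopic into $\partial M$. Lifting the homotopy to the cover $F\times\mathbb{R}$ would make $K$ homotopic in $F$ into $\partial F$, again contrary to \eqref{eq:once}. So $Q$ is boundary-parallel in $X$.

The lemma now follows from (1).
\end{proof}

\begin{proposition}\label{prop:distinct}
$K_n$ is hyperbolic for all large $n$, and each knot type occurs only finitely often in the sequence $(K_n)$.
\end{proposition}

\begin{proof}
Apply (2) to $X$ and the slopes \eqref{eq:slopes}. For large $n$, the exterior $E(K_n)$ is hyperbolic, and the length of its shortest closed geodesic tends to $0$. This length is positive, and it is a knot invariant by Mostow--Prasad rigidity.
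\end{proof}

\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
For large $n$, Lemmas \ref{lem:tor} and \ref{lem:tunnel} give the three surgeries and the tunnel number of $K_n$. By Proposition \ref{prop:distinct}, these knots are hyperbolic and represent infinitely many knot types. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BHL} K. L. Baker, N. R. Hoffman and J. E. Licata, \textit{Jointly primitive knots and surgeries between lens spaces}, arXiv:1904.03268.

\bibitem{BGZ} S. Boyer, C. McA. Gordon and X. Zhang, \textit{Dehn fillings of large hyperbolic $3$-manifolds}, J. Differential Geom. \textbf{58} (2001), 263--308.

\bibitem{DMM} A. Deruelle, K. Miyazaki and K. Motegi, \textit{Networking Seifert surgeries on knots}, Mem. Amer. Math. Soc. \textbf{217} (2012), no. 1021.

\bibitem{EM} M. Eudave-Mu\~noz, \textit{Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.1} (1997), 35--61.

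\bibitem{Fa} A. Fathi, \textit{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. \textbf{87} (1987), 129--151.

\bibitem{GW} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no. 909.

\bibitem{Ja} W. Jaco, \textit{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. \textbf{43}, Amer. Math. Soc., 1980.

\bibitem{MPR} B. Martelli, C. Petronio and F. Roukema, \textit{Exceptional Dehn surgery on the minimally twisted five-chain link}, arXiv:1109.0903.

\bibitem{Mo} J. M. Montesinos, \textit{Surgery on links and double branched covers of $S^3$}, Knots, groups, and $3$-manifolds, Ann. of Math. Studies \textbf{84} (1975), 227--259.

\bibitem{Te} M. Teragaito, \textit{Hyperbolic knots with three toroidal Dehn surgeries}, arXiv:0705.3715.

\bibitem{Th1} W. P. Thurston, \textit{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

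\bibitem{Th2} W. P. Thurston, \textit{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{Wa} F. Waldhausen, \textit{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
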